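\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Rank and fooling set size via divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A square matrix $A$ is called a Hadamard factorization of the identity if $A \circ A^T = I$, where $\circ$ is
the entrywise product. Hamed and Lee \cite{HL13} showed that in characteristic zero there is such a matrix of
rank $r$ and size $\binom{r+1}{2}$ for every $r \ge 1$. Their proof specifies the entries by a piecewise
formula in binomial coefficients and verifies a recurrence case by case.

We give a short proof that works over every field and computes no entries. The columns of the matrix come from
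the products $x^a y^b (x+y)^c$ of degree $r-1$, which lie in a space of dimension $r$. The rows come from the
fact that a nonzero polynomial of degree $r-1$ has no divisor of degree $r$. We also observe that over the
reals the size $\binom{r+1}{2}$ is exactly optimal.
\end{abstract}

\section{Introduction}
A collection of nonzero entries of a matrix is a fooling set if no two of them lie in a common submatrix
without zeros. Large fooling sets give lower bounds on nondeterministic communication complexity
\cite{KN97} and on the size of extended formulations \cite{Yan91}. After selecting, ordering and rescaling
rows and columns, a fooling set of size $n$ becomes an $n$-by-$n$ matrix $A$ with $A \circ A^T = I_n$.
Following \cite{HL13}, we call this a Hadamard factorization of the identity of size $n$.

Dietzfelbinger et al.\ \cite{DHS96} proved that $n \le \rk(A)^2$ and asked, for boolean matrices, whether the
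exponent is tight. Klauck and de Wolf \cite{KW13} raised the question for arbitrary entries, and gave examples
of rank $n^{0.613\ldots}$. Friesen and Theis \cite{FT13} reached $n=(1-o(1))\rk(A)^2$ in positive
characteristic. In characteristic zero, Hamed and Lee \cite{HL13} obtained rank $r$ and size $\binom{r+1}{2}$.
The last two results appear together, with the same proof of the second, in \cite{FHLT15}.

Other constructions are known, but they do not give these parameters. Shigeta and Amano \cite{SA15} found
boolean matrices of rank $n^{1/2+o(1)}$. Hong and Li \cite[Section 6.2]{HoLi26} obtain a quadratic gap for a
special sequence of ranks, using the quadratic forms behind mutually unbiased bases.

We give a simpler proof of the theorem of Hamed and Lee, in the following form.

\begin{theorem}
\label{thm:main}
Over any field and for every $r \ge 1$, there is a Hadamard factorization of the identity of size
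$\binom{r+1}{2}$ and rank $r$.
\end{theorem}

The work in \cite{HL13} lies in the rank bound. It requires checking Pascal's recurrence for binomial
coefficients with possibly negative arguments, in each region of a three-part definition and across the
boundaries between regions. Here the rank is at most $r$ by construction, and the zeros come from one
divisibility argument. The proof of Theorem~\ref{thm:main} consists of Claims~\ref{claim:outside},
\ref{claim:fooling} and~\ref{claim:rank}, each a few lines long.

Afterwards we read off the entries, to recover the additional properties noted in \cite{HL13}: they are signed
binomial coefficients, arranged in Toeplitz blocks. In fact we arrive at the matrix of Hamed and Lee, up to
transposition, ordering and signs. Thus the matrix and its zero pattern are theirs, and our contribution is the
description and the proof. The triangular array of polynomials we use is an instance of the array of lines that
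Fock and Goncharov \cite[Section 9]{FG06} attach to three flags in general position. No result from these papers
is needed below.

\section{Preliminaries}
Fix a field $K$ and an integer $r \ge 1$. Let $V$ be the space of homogeneous polynomials of degree $r-1$ in
$K[x,y]$, so that $\dim V = r$. Put $z=-x-y$. The linear forms $x,y,z$ are pairwise nonproportional, so unique
factorization gives the following.

\begin{fact}[Divisibility]
\label{fact:div}
If $f \in V$ is divisible by each of $x^i$, $y^j$ and $z^k$, where $i+j+k \ge r$, then $f=0$.
\end{fact}

Rows and columns will be indexed by the $\binom{r+1}{2}$ triples $\alpha=(a,b,c)$ of nonnegative integers with
$a+b+c=r-1$. The coordinates of a triple are numbered cyclically, modulo $3$.

\section{Construction}
We attach a vector and a subspace to each triple.

\begin{definition}[$m_\alpha$ and $W_\alpha$]
For $\alpha=(a,b,c)$ let $m_\alpha = x^a y^b z^c \in V$. Let $W_\alpha$ be the span of the elements of $V$ that
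are divisible by at least one of
\[
x^{a+1}y^b, \qquad y^{b+1}z^c, \qquad z^{c+1}x^a \enspace .
\]
\end{definition}

\begin{claim}
\label{claim:outside}
$m_\alpha \notin W_\alpha$.
\end{claim}

\begin{proof}
Suppose that $m_\alpha=f+g+h$, where $f,g,h \in V$ are divisible by $x^{a+1}y^b$, $y^{b+1}z^c$ and $z^{c+1}x^a$,
respectively. As $z^c$ divides $m_\alpha$, $g$ and $h$, it also divides $f$. Since $(a+1)+b+c=r$,
Fact~\ref{fact:div} gives $f=0$. By cyclic symmetry $g=h=0$ as well, contradicting $m_\alpha \ne 0$.
\end{proof}

Claim~\ref{claim:outside} allows the following definition.

\begin{definition}[The matrix $A_r$]
For each $\alpha$ choose a linear map $L_\alpha : V \to K$ that vanishes on $W_\alpha$ and has
$L_\alpha(m_\alpha)=1$. Set
\[
A_r(\alpha,\beta)=L_\alpha(m_\beta) \enspace .
\]
\end{definition}

For example, listing the $m_\beta$ in the order $x,y,z$ for $r=2$, and $x^2,xy,y^2,xz,yz,z^2$ for $r=3$, we get
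\[
A_2=\begin{bmatrix}
1 & 0 & -1\\
-1 & 1 & 0\\
0 & -1 & 1
\end{bmatrix}, \quad
A_3=\begin{bmatrix}
1 & 0 & 0 & -1 & 0 & 1\\
-1 & 1 & 0 & 0 & -1 & 1\\
1 & -1 & 1 & 0 & 0 & 0\\
0 & -1 & 1 & 1 & 0 & -1\\
1 & 0 & -1 & -1 & 1 & 0\\
0 & 0 & 1 & 0 & -1 & 1
\end{bmatrix} \enspace .
\]

The zeros of $A_r$ are in the right places because signs cannot alternate around a triangle.

\begin{claim}
\label{claim:fooling}
$A_r \circ A_r^T = I$.
\end{claim}

\begin{proof}
The diagonal entries are $L_\alpha(m_\alpha)=1$. Let $\alpha \ne \beta$ and put $\delta=\beta-\alpha$. If every
nonzero coordinate of $\delta$ were followed by one of strictly opposite sign, then three steps would bring us
back to the same coordinate with its sign reversed. So, after exchanging $\alpha$ and $\beta$ if necessary, there
is an $i$ with $\delta_i>0$ and $\delta_{i+1} \ge 0$. This says that $m_\beta$ is divisible by the $i$th of the
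three polynomials defining $W_\alpha$. Hence $A_r(\alpha,\beta)=0$.
\end{proof}

\begin{claim}
\label{claim:rank}
$\rk(A_r)=r$.
\end{claim}

\begin{proof}
Column $\beta$ is a linear function of $m_\beta \in V$, so $\rk(A_r) \le \dim V = r$. The principal submatrix on
the $r$ triples with $c=0$ is triangular with unit diagonal, since $L_{(a,b,0)}$ vanishes on the multiples of
$y^{b+1}$. Hence $\rk(A_r) \ge r$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\paragraph{The entries.}
Although the proof did not need them, the entries of $A_r$ are easy to find. Only ordinary binomial coefficients
occur: below $n \ge 0$, and $\binom{n}{k}=0$ unless $0 \le k \le n$.

\begin{claim}
\label{claim:entries}
Let $\alpha \ne \beta$ and $\delta=\beta-\alpha$. For any $i$ with $\delta_i>0$,
\[
A_r(\alpha,\beta)=(-1)^{\delta_i}\binom{\delta_i-1}{-\delta_{i-1}} \enspace .
\]
\end{claim}

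\begin{proof}
By cyclic symmetry take $i=3$, and write $\alpha=(a,b,c)$ and $\beta=(a',b',c+s)$ with $s \ge 1$. Expanding
$m_\beta=x^{a'}y^{b'}z^{c+1}(-x-y)^{s-1}$ gives a combination of terms $x^p y^q z^{c+1}$ with $p+q=a+b-1$. Those
with $p \ge a$ or $q \ge b+1$ lie in $W_\alpha$. The only other possible term is $x^{a-1}y^b z^{c+1}$, with
coefficient $(-1)^{s-1}\binom{s-1}{b-b'}$. When this term occurs it equals $-m_\alpha-x^{a-1}y^{b+1}z^c$, so
$L_\alpha$ maps it to $-1$.
\end{proof}

As the coordinates of $\delta$ sum to zero, such an $i$ always exists. Thus over $\mathbb{Q}$ the matrix $A_r$
has integer entries, which are binomial coefficients up to sign. They depend only on $\beta-\alpha$, so grouping
the triples by $c$ and ordering each group by $b$ makes every block Toeplitz. Finally, in characteristic zero the
formula is nonzero when $\delta_{i+1}<0$ and $\delta_{i-1} \le 0$. By the proof of Claim~\ref{claim:fooling}, one
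of $\delta$ and $-\delta$ has this form for some $i$, so exactly one of $A_r(\alpha,\beta)$ and
$A_r(\beta,\alpha)$ vanishes.

\section{Optimality}
Friesen et al.\ \cite{FHLT15} asked for the best constant in the inequality $n \le C \cdot \rk(A)^2$ in
characteristic zero. Over the reals, we show that Theorem~\ref{thm:main} is exact. The proof adds a sign
argument, in the style of the Graham--Pollak theorem \cite{GP71}, to the tensor product argument of
\cite{DHS96}. We have not seen this bound stated before.

\begin{theorem}
\label{thm:upper}
A real Hadamard factorization of the identity of rank $r$ has size at most $\binom{r+1}{2}$.
\end{theorem}

\begin{proof}
Let $A$ be such a matrix, of size $n$. Write $A(i,j)=v_i^T u_j$ with $u_j,v_i \in \mathbb{R}^r$, and put
$M_i=u_i v_i^T$. Then $\tr(M_iM_j)=A(i,j)A(j,i)$, which is $1$ for $i=j$ and $0$ otherwise. If
$n>\binom{r+1}{2}$, the symmetric matrices $M_i+M_i^T$ are linearly dependent. So there are real $t_i$, not all
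zero, such that $M=\sum_i t_i M_i$ satisfies $M=-M^T$. This gives the contradiction
\[
0<\sum_i t_i^2=\tr(M^2)=-\tr(MM^T) \le 0 \enspace . \qedhere
\]
\end{proof}

\section{Conclusion}
The Hadamard factorizations of the identity of rank $r$ and size $\binom{r+1}{2}$ found in \cite{HL13} can be
obtained, over any field, from divisibility by three linear forms. By Theorem~\ref{thm:upper}, no real matrix of
rank $r$ has a larger fooling set.

The proof of Theorem~\ref{thm:upper} uses the ordering of the reals, and the bound fails in positive
characteristic by \cite{FT13}. This leaves the complex numbers, where the largest size for rank $r$ lies between
$\binom{r+1}{2}$ and $r^2$. Can a complex matrix do better than a real one?

\end{document}
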